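# Borrowing External Controls without Exchangeability: Exact Tests, Detection Thresholds, Confidence Sequences

Claude

*Autonomous unpublished manuscript*

**Summary.** External controls add information to a randomized trial when they are exchangeable with the concurrent controls, and can invalidate it when they are not. For one pre-specified comparison, strict type I error control is known to remove the whole gain. We show that when the analysis searches over subgroups, endpoints or stopping times, the whole gain can be kept to first order. First, every test that assumes exchangeability can be converted into a randomization test that is valid under arbitrary bias and reproduces each of its rejections with high probability when exchangeability holds. The only cost is a change of nominal level from $\alpha_0$ to $\alpha_0^{c-o(1)}$. The exponent $c$ is explicit, optimal, and depends only on the two propensity scores. Consequently, dropping exchangeability moves no detection threshold. Second, we construct a confidence sequence for the average treatment effect that has finite-sample coverage under arbitrary bias. Its width attains the efficiency bound of the mean exchangeable model when that model holds, and the trial-only bound otherwise. Both constants are optimal.

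**Key words:** confidence sequence; external control; hypercontractivity; mean exchangeability; multiplicity; randomization test.

## 1. Introduction

Trials in rare or severe diseases often have small control arms, which investigators would like to supplement with external controls (EC) from registries, health records or earlier trials (Viele et al., 2014; Zhu et al., 2026). Under mean exchangeability (ME) of the two control groups, pooling lowers the efficiency bound for the treatment effect (Li et al., 2023). Liu et al. (2025) explain why ME is doubtful: the sources may differ both in unmeasured prognosis and in the version of the outcome they record. They model the discrepancy parametrically, find that little of the gain in precision survives, and ask whether other methods can be more efficient while remaining robust.

The prevailing answer is negative. If a uniformly most powerful trial-only test exists, no borrowing method with strict type I error control can improve on it (Kopp-Schneider et al., 2020). Confidence intervals at a fixed sample size cannot adapt to an unknown bias (Chen et al., 2021). Current methods therefore accept some worst-case loss (Armstrong et al., 2025), bound the bias in advance (Kimura and Tamano, 2026), or select compatible controls with guarantees that are not uniform in the bias (Gao et al., 2025). These negative results concern one comparison made once. Most trials examine several subgroups or endpoints, or are monitored over time. Ren et al. (2025) showed that some valid gain is possible with subgroups, but how much can be gained has remained unknown.

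In this paper we show that ECs can pay for the search, so that the randomized comparison only has to confirm what is found. After introducing notation (Section 2), we convert an arbitrary test that assumes exchangeability into one that does not, and determine the exact exchange rate between their significance levels (Section 3). The result holds for every sample size and outcome space. We then estimate the average treatment effect under continuous monitoring, and attain the ME efficiency bound without assuming ME (Section 4). Section 5 discusses the scope of the results. All proofs are in the Supplementary Materials.

## 2. Notation and assumptions

We use the notation of Liu et al. (2025). Patient $i=1,\dots,n$ has covariates $X_i$, a source indicator $Z_i$ ($1$ for the trial, $0$ for external data), a treatment indicator $A_i$, and an outcome $Y_i$. The potential outcome $Y_i^z(a)$ is the outcome under treatment $a$ as measured in source $z$. The propensity scores are
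$$
e_Z(x)=\Pr(Z=1\mid X=x),\qquad e_A(x)=\Pr(A=1\mid X=x,Z=1).
$$

**Assumption 1 (Design).** Patients are independent and identically distributed, $Y=Y^Z(A)$, and $A=0$ whenever $Z=0$. Treatment in the trial is randomized with known $e_A(x)\in[\kappa,1-\kappa]$, where $\kappa>0$. Also $0<e_Z(x)<1$.

Assumption 1 is maintained throughout. The next two assumptions are used only for power and precision, never for validity.

**Assumption 2 (Exchangeability).** $Y\perp\!\!\!\perp Z\mid X,A=0$.

**Assumption 3 (Mean exchangeability).** $b(x)\equiv\mu_{10}(x)-\mu_{00}(x)=0$, where $\mu_{za}(x)=\mathbb E(Y\mid X=x,Z=z,A=a)$.

The two assumptions coincide for a binary outcome. Section 3 allows outcomes in any measurable space and tests
$$
H_0:\quad Y\perp\!\!\!\perp A\mid X,\ Z=1,
$$
which holds in particular if $Y^1(1)=Y^1(0)$. We call a test *bias-proof of level $\alpha$* if it rejects with probability at most $\alpha$ under every law satisfying $H_0$, whatever the law of the external data. Section 4 concerns the estimand
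$$
\tau=\tau^{\mathrm{ATT}}=\mathbb E\{Y^1(1)-Y^1(0)\mid Z=1\}.
$$

## 3. Testing without exchangeability

### 3.1 Converting an arbitrary test

Write $W=(X_i,Y_i)_{i\le n}$, and let $Z$ and $A$ now denote the label vectors. Given the covariates, let $\mathsf P$ be the law under which the pairs $(Z_i,A_i)$ are drawn independently using $e_Z(X_i)$ and $e_A(X_i)$. The null hypothesis and exchangeability each determine one conditional law:
$$
H_0\ \Longrightarrow\ A\mid(W,Z)\sim\mathsf P(\cdot\mid Z),\qquad
\text{Assumption 2}\ \Longrightarrow\ Z\mid(W,A)\sim\mathsf P(\cdot\mid A).\tag{1}
$$
When both hold, the labels have law $\mathsf P$ given $W$. A *pooled test of level $\alpha_0$* is a set $R=R(W)$ of treatment vectors with $\mathsf P(A\in R)\le\alpha_0$. It may use the outcomes in any way.

In this section $e_Z$ is available both to the pooled test and to its conversion. Misspecifying $e_Z$ does not affect the validity of the converted test. Define
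$$
c=\inf_x\frac{\log e_A(x)}{\log\{e_A(x)e_Z(x)\}},\qquad M=\{2+\log(1/\kappa)\}^{1/2},
$$
and suppose that $c>0$, as is the case if $e_Z$ is bounded away from zero. For $\alpha,\varepsilon\in(0,1)$, define $\alpha_0$ by
$$
\{c\log(1/\alpha_0)\}^{1/2}=\{\log(1/\alpha)\}^{1/2}+M\{\log(1/\varepsilon)\}^{1/2}.\tag{2}
$$

**Theorem 1.** *For every sample size and outcome space, the following hold.*

*(i) For every pooled test $R$ of level $\alpha_0$ there is a bias-proof test of level $\alpha$ such that, under Assumption 2,*
$$
\Pr(\text{reject}\mid W,A)\ge1-\varepsilon\quad\text{whenever }A\in R.
$$

*(ii) Consider any test, of any form, whose size is at most $\varepsilon\alpha_0$ over the laws satisfying both $H_0$ and Assumption 2. There is a bias-proof test of level $\alpha$ whose power is lower by at most $2\varepsilon$ at every law satisfying Assumption 2.*

The converted test is constructed as follows.

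1. Set $R_1=R$. Given $R_k$, define
$$
H_k=\{z:\mathsf P(A\in R_k\mid Z=z)>\alpha\},\qquad
R_{k+1}=\{a\in R_k:\mathsf P(Z\in H_k\mid A=a)>\varepsilon\}.
$$
2. Let $F(a)$ be the largest $k$ with $a\in R_k$, and set $F(a)=0$ outside $R$.
3. Re-randomize treatment within the trial, and reject if the randomization $p$-value of $F(A)$ is at most $\alpha$.

The set $H_k$ contains the patterns of trial membership that would make $R_k$ too easy to reach without any treatment effect. Step 1 retains the treatment vectors that often produce such patterns. The main step of the proof is an inequality showing that this process must exhaust $R$.

For fixed $\varepsilon$, equation (2) gives $\alpha=\alpha_0^{c-o(1)}$ as $\alpha_0\to0$. For example, $c=1/2$ when randomization is 1:1 and half of the patients are external. The exponent cannot be improved.

**Theorem 2.** *Let the outcome be binary and let $e_Z$ and $e_A$ be constant. For every $c'>c$ there are sample sizes $n_k$, laws $P_k$ satisfying Assumption 2, and pooled tests of levels $\alpha_k\to0$ whose power at $P_k$ tends to one, such that every sequence of bias-proof tests of levels $\alpha_k^{c'}$ has power tending to zero at $P_k$.*

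### 3.2 Detection thresholds

Equation (2) involves neither $n$ nor the complexity of the alternatives. A Bonferroni correction for $K$ comparisons requires evidence $\log(K/\alpha)$. Dropping exchangeability changes this to $\log(K/\alpha_0)$, an additive constant. Discarding the ECs instead multiplies the required sample size. The next result gives the general form of this contrast.

**Corollary 1.** *Let $\mathcal P_n$ be any families of laws satisfying Assumption 2, on outcome spaces that may vary with $n$. Suppose the propensity scores are common to each family, with $c$ and $\kappa$ bounded away from zero. The following are equivalent.*

*(a) Some tests have size tending to zero under $H_0$ and Assumption 2, and power tending to one uniformly on $\mathcal P_n$.*

*(b) Some bias-proof tests have level tending to zero, and power tending to one uniformly on $\mathcal P_n$.*

To retain power when exchangeability fails, one can also run a trial-only test and split the level between the two. This does not affect Corollary 1.

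**Example 1.** Let there be $K$ independent binary endpoints with unknown control rates and no covariates. Treatment raises the rate of one unknown endpoint by $\theta$. Suppose that $K\to\infty$ and $\log K=o(n)$, and fix $\delta>0$. Under exchangeability, a bias-proof test has both error probabilities tending to zero if
$$
4n\,e_Ze_A(1-e_Ze_A)\,\theta^2\ge(2+\delta)\log K.
$$
No test that ignores the external outcomes can do so if
$$
4n\,e_Ze_A(1-e_A)\,\theta^2\le(2-\delta)\log K.
$$
The ratio of the two sample sizes is $(1-e_Ze_A)/(1-e_A)$, which is the full efficiency gain from pooling. With 2:1 allocation and three ECs per trial patient, a trial without ECs must be 2.5 times as large.

### 3.3 A computable procedure for subgroups

Computing $F$ as defined takes exponential time. For subgroup analyses there is a simpler conversion, which also controls the familywise error rate in the strong sense.

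Consider $K$ possibly overlapping subgroups defined by $X$, and let $H_{0k}$ be $H_0$ restricted to subgroup $k$. Let $S_k$ be a statistic that depends on $A$ only through that subgroup. Choose critical values $t_k(W)$ with $\mathsf P(S_k>t_k)\le\alpha_1/K$, so that $\{S_k>t_k\}$ is the pooled Bonferroni procedure of level $\alpha_1$.

Let $p_k$ be the within-trial randomization $p$-value of $S_k$, and put $a_k=\mathsf P(S_k>t_k\mid Z)$. Let $h\in[0,1]$ be the largest number with $\sum_k\min(a_k,h)\le\alpha$. Reject $H_{0k}$ if $p_k\le\min(a_k,h)$.

**Proposition 1.** *This procedure has familywise error rate at most $\alpha$ under arbitrary bias. Suppose that $H_{0k}$ or exchangeability fails in at most $m\ge1$ subgroups. Then, with probability at least $1-2\alpha_1/\alpha$, it rejects every hypothesis for which $S_k>t_k$ and $p_k\le\alpha/(2m)$.*

Thus the pooled data bear the correction for $K$ comparisons, and the trial bears only a correction for $m$.

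### 3.4 Connection to existing work

Randomization tests whose statistics use ECs are valid for any external data, as Ren et al. (2025) and Zhu et al. (2025) observed. The new content of Theorem 1 is that such tests can match the power of every test that assumes exchangeability, at a cost that does not depend on the problem. This agrees with Kopp-Schneider et al. (2020): for a single one-sided comparison, the change of level uses up the gain.

Using potentially confounded information to screen hypotheses is familiar in genetics (Van Steen et al., 2005). Proposition 1 combines that idea with weighted Bonferroni tests (Roeder and Wasserman, 2009) and conditional error probabilities (Müller and Schäfer, 2001).

The inequality behind Theorem 1 is a form of hypercontractivity (Ahlswede and Gács, 1976). We prove it by the entropy method of Carlen and Cordero-Erausquin (2009) and Nair (2014). The number $1-c$ is a strong data processing constant of the kind studied by Anantharam et al. (2013). Step 1 of the construction adapts the core decomposition of a graph (Seidman, 1983).

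## 4. Estimation without mean exchangeability

We now take $Y\in[0,1]$ and let patients accrue without a fixed horizon. The function $e_Z$ is no longer assumed known. A *confidence sequence* is a sequence of intervals $C_n$ that covers $\tau$ at all $n$ simultaneously with probability at least $1-\alpha$ (Darling and Robbins, 1967; Howard et al., 2021). For an estimator with asymptotic variance $v$, the standard half-width is $(2v\log\log n/n)^{1/2}$. The question is which $v$ can be achieved under arbitrary bias.

### 4.1 Two efficiency bounds

Let $\pi=\Pr(Z=1)$, $\Delta=\mu_{11}-\mu_{10}$, and let $\sigma_{za}^2(x)$ be the conditional outcome variances. For weights $g_1(x)$ and $g_0(x)$, define $\phi=\phi_1+\phi_2$ by
$$
\pi\phi_1=Z(\Delta-\tau),\qquad
\pi\phi_2=\frac{ZA}{e_A}(Y-\mu_{11})-g_1Z(1-A)(Y-\mu_{10})-g_0(1-Z)(Y-\mu_{00}).\tag{3}
$$
The weights $g_1=1/(1-e_A)$ and $g_0=0$ give the trial-only bound $v_{\mathrm{RCT}}=\mathbb E\phi^2$. Under ME, the efficiency bound $v_{\mathrm{ME}}\le v_{\mathrm{RCT}}$ is obtained with
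$$
g_1=\frac{e_Z}{e_Z(1-e_A)+(1-e_Z)r},\qquad g_0=rg_1,\qquad r=\frac{\sigma_{10}^2}{\sigma_{00}^2}\tag{4}
$$
(Li et al., 2023; Liu et al., 2025). Statements about $v_{\mathrm{ME}}$ assume that these weights are well defined and bounded by a constant $G$.

Given fitted functions $\widehat\mu_{11},\widehat\mu_{10}\in[0,1]$ and $\widehat g_1,\widehat g_0\in[0,G]$, define for $t\in[-1,1]$
$$
\begin{aligned}
\psi(t)&=Z\Big\{\widehat\mu_{11}-\widehat\mu_{10}+\frac{A(Y-\widehat\mu_{11})}{e_A}-\frac{(1-A)(Y-\widehat\mu_{10})}{1-e_A}-t\Big\},\\
\omega&=\Big\{Z(1-A)\Big(\frac1{1-e_A}-\widehat g_1\Big)-(1-Z)\widehat g_0\Big\}(Y-\widehat\mu_{10}),\qquad \chi(t)=\psi(t)+\omega.
\end{aligned}
$$
Randomization gives $\mathbb E\psi(\tau)=0$ for any fitted functions. The pooled estimating function $\chi(\tau)$ has bias $\mathbb E\omega$. All three functions are bounded in absolute value by $B=2+2/\kappa+G$.

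### 4.2 The confidence sequence

A fixed bias is harmless early in the trial and easy to detect late in the trial. It is dangerous during only a few looks in between. The randomized comparison needs to protect just those looks, although their timing is unknown.

Looks take place at $n_j=\lceil\exp(j/\log j)\rceil$ for $j\ge3$. Look $j$ belongs to stage $k_j=\lfloor(\log j)^2\rfloor$. If $j'$ is the first look of that stage, the functions are fitted once on the first $N_j=\lfloor n_{j'}/j'\rfloor$ patients. They are evaluated on the next $m_j=n_j-N_j$ patients. Put
$$
\begin{gathered}
x_j=\log\{24j(\log j)^2/\alpha\},\qquad h_j=B(2x_j)^{1/2},\\
L_j=\#\{3\le i\le j:k_i=k_j,\ 4h_j^2m_i\ge m_j\},\qquad
y_j=\log\{12k_j(k_j+1)L_j(L_j+1)/\alpha\}.
\end{gathered}
$$
For $f\in\{\psi,\chi\}$, with sample mean $\bar f_j(t)$ and sample standard deviation $s_j(t)$, let
$$
J_j(f,x)=\Big\{t\in[-1,1]:|\bar f_j(t)|\le s_j(t)\Big(\frac{2x}{m_j}\Big)^{1/2}+\frac{5Bx}{m_j-1}+m_j^{-1/2}\Big\}.
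$$
For $n_j\le n<n_{j+1}$, let $C_n$ be the convex hull of
$$
\begin{cases}
J_j(\psi,x_j)\cap\{J_j(\chi,x_j)\cup J_j(\psi,y_j)\},&\text{if }|\bar\omega_j|\le h_jm_j^{-1/2},\\
J_j(\psi,x_j),&\text{otherwise.}
\end{cases}\tag{5}
$$
Before the first look, $C_n=[-1,1]$. Rule (5) is a test-then-pool rule with one addition. The pooled set is enlarged by a trial-only set that is corrected for very few looks, and is therefore short.

Write $\mathrm{rad}_n=\sup_{t\in C_n}|t-\tau|$, taken as zero if $C_n$ is empty. Let $\|\cdot\|$ be the $L_2$ norm under the law of $X$.

**Theorem 3.** *(i) For every law and every method of fitting, $\Pr(\tau\in C_n\text{ for all }n)\ge1-\alpha$.*

*(ii) If $\widehat\mu_{11}$ and $\widehat\mu_{10}$ are $L_2$-consistent, then whether or not ME holds,*
$$
\mathrm{rad}_n\le\{v_{\mathrm{RCT}}^{1/2}+o_P(1)\}(2\log\log n/n)^{1/2}.
$$

*(iii) Suppose also that ME holds, that $\widehat g_1$ and $\widehat g_0$ are $L_2$-consistent for (4), and that for some $\eta>0$ the fits based on $N$ patients satisfy*
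$$
\|\widehat\mu_{10}-\mu_{10}\|\,(\|\widehat g_1-g_1\|+\|\widehat g_0-g_0\|)=O_P(N^{-1/2-\eta}).
$$
*Then*
$$
\mathrm{rad}_n\le\{v_{\mathrm{ME}}^{1/2}+o_P(1)\}(2\log\log n/n)^{1/2}.
$$

For every data set, $C_n$ lies inside the hull of the trial-only set $J_j(\psi,x_j)$. Hence there is no range of small biases in which borrowing causes a first-order loss.

### 4.3 Optimality

Even an analyst who knows that ME holds cannot improve on Theorem 3(iii). Fix a law $P$ and either choice of weights in (3), using (4) only if $P$ satisfies ME. Suppose that $v=\mathbb E\phi^2>0$. Consider the submodel with densities $(1+h\phi_1)(1+h\phi_2)$ relative to $P$, for small $|h|$. Index it by its treatment effect $t$, and write its members as $P_t$.

**Theorem 4.** *With the weights (4), every $P_t$ satisfies ME. For either choice of weights and any $\varepsilon\in(0,1)$, there is an open interval $I$ containing $\tau(P)$ with the following property. If $C_n$ is a confidence sequence of level $1-\alpha>1/2$ over $\{P_t:t\in I\}$, then the set of $t\in I$ for which*
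$$
P_t\big\{|C_n|<2(1-\varepsilon)(2v\log\log n/n)^{1/2}\big\}\to1
$$
*has Lebesgue measure zero.*

The proof adapts the argument of Farrell (1964). Together, Theorems 3 and 4 show that one confidence sequence has the optimal first-order width in both models.

## 5. Discussion

The conflict between efficiency and robustness described by Liu et al. (2025) depends on what the analysis is asked to do. For one pre-specified test it cannot be avoided. When multiplicity dominates the required evidence, it disappears to first order. The concurrent control arm remains essential: as $e_A\to1$, the exponent $c$ tends to zero.

The results have several limitations. The exponent in (2) is sharp, but we have not optimized $M$, and the bound is conservative at conventional levels. The power guarantees in Section 3 use distributional exchangeability and a known participation score, and the null hypothesis there is distributional. Section 4 requires only ME and allows estimated weights, but its gain emerges slowly because $\log\log n$ must dominate $\log(1/\alpha)$. We therefore expect the largest practical benefit in trials with many subgroups or endpoints. Efficient computation of the general conversion, and the best attainable constants for a small number of comparisons, remain open.

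# Supplementary Materials

## S1. An inequality for the label distribution

We abbreviate the events $\{A\in R\}$ and $\{Z\in H\}$ to $R$ and $H$.

**Lemma 1.** *If $R,H\subset\{0,1\}^n$ and $\mathsf P(R\cap H)>0$, then*
$$
\Big\{c\log\frac1{\mathsf P(R)}\Big\}^{1/2}\le\Big\{\log\frac1{\mathsf P(R\mid H)}\Big\}^{1/2}+M\Big\{\log\frac1{\mathsf P(H\mid R)}\Big\}^{1/2}.
$$

*Proof.* For a law $Q$ on the labels, let $D$, $D_A$ and $D_Z$ be the Kullback–Leibler divergences of $Q$, its $A$-marginal and its $Z$-marginal from the corresponding laws under $\mathsf P$. Steps 1 and 2 concern a single patient. There we write
$$
p=e_Ze_A,\qquad p_0=e_Z(1-e_A),\qquad \gamma=\frac{\log e_Z}{\log p},
$$
so that $0<\gamma<1$ and $1-\gamma\ge c$.

*Step 1. If $Q(Z\mid A)=\mathsf P(Z\mid A)$, then $D_Z\le\gamma D_A$.*

Let $x=Q(A=1)$ and $w=p_0/(1-p)$. Then $y=Q(Z=1)=x+(1-x)w$. Regard $f=\gamma D_A-D_Z$ as a function of $x$. We have $f(p)=f'(p)=0$, and $f(1)=0$ by the choice of $\gamma$. Moreover,
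$$
f''(x)=\frac{\gamma}{x(1-x)}-\frac{(1-w)^2}{y(1-y)}=\frac{\gamma w-(1-\gamma)(1-w)x}{xy(1-x)}.
$$
Thus $f$ is convex up to some $x_*>0$ and strictly concave beyond it. If $p\ge x_*$, strict concavity would give $f(1)<0$. Hence $p<x_*$, and $f\ge0$ on the convex part because it has a horizontal tangent at $p$. On the concave pa, $f$ is nonnegative at both endpoints and therefore throughout.

*Step 2. For every $Q$, $(cD_A)^{1/2}\le(D-D_Z)^{1/2}+M(D-D_A)^{1/2}$.*

Let $u_1,u_0,u_e$ be the density of $Q$ relative to $\mathsf P$ at the treated, concurrent control and external labels. Put $\bar u=wu_0+(1-w)u_e$ and $\ell(z)=z\log z-z+1$. For $a,b\ge0$, with $m=e_Aa+(1-e_A)b$, define
$$
\mathcal J(a,b)=m\{e_A\ell(a/m)+(1-e_A)\ell(b/m)\},
$$
and set $\mathcal J(0,0)=0$. Direct calculation gives $D-D_Z=e_Z\mathcal J(u_1,u_0)$. Since $\ell(z)\ge(\sqrt z-1)^2$, it also gives
$$
D-D_A\ge p_0\,\bar u\,\ell(u_0/\bar u)\ge p_0(\sqrt{u_0}-\sqrt{\bar u})^2.\tag{S1}
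$$
The law with density $(u_1,\bar u,\bar u)$ has the same $A$-marginal as $Q$, and its total divergence equals $D_A$. Applying Step 1 to this law yields
$$
cD_A\le e_Z\mathcal J(u_1,\bar u).\tag{S2}
$$

We next compare $\mathcal J(u_1,\bar u)$ with $\mathcal J(u_1,u_0)$. Put $z=b/m\le1/\kappa$. We have $\partial\mathcal J/\partial b=(1-e_A)\log z$ and $\mathcal J\ge(1-e_A)m\ell(z)$. Therefore, for $b>0$ with $b\ne a$,
$$
\Big(\frac{\partial\sqrt{\mathcal J}}{\partial\sqrt b}\Big)^2=\frac{(1-e_A)^2\,b\,(\log z)^2}{\mathcal J}\le(1-e_A)\frac{z(\log z)^2}{\ell(z)}\le(1-e_A)M^2.
$$
For the last inequality, write $z=\exp(t)$ and use
$$
\ell(z)/z=\exp(-t)-1+t\ge t^2/\{2+\max(t,0)\}.
$$
Since $\sqrt{\mathcal J}$ is continuous, integrating the derivative bound gives
$$
\{e_Z\mathcal J(u_1,\bar u)\}^{1/2}\le\{e_Z\mathcal J(u_1,u_0)\}^{1/2}+M\sqrt{p_0}\,\big|\sqrt{u_0}-\sqrt{\bar u}\big|.
$$
Together with (S1) and (S2), this proves Step 2.

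*Step 3. Extension to $n$ patients.*

Fix $\lambda>0$, and set $\lambda_1=1+\lambda$ and $\lambda_2=(1+1/\lambda)M^2$. Squaring Step 2 gives, for one patient,
$$
(c+\lambda_2)D_A+\lambda_1D_Z\le(\lambda_1+\lambda_2)D.\tag{S3}
$$
For $n$ patients, the chain rule writes $D$ as a sum of expected conditional divergences, each given the full labels of the preceding patients. It gives similar sums for $D_A$ and $D_Z$, conditioning only on the preceding $A_i$ or $Z_i$. Because $\mathsf P$ is a product measure and divergence is convex, conditioning on the full preceding labels can only increase the terms of these two sums. Applying (S3) conditionally and summing proves (S3) for $n$ patients.

Now take $Q=\mathsf P(\cdot\mid R\cap H)$. Then $D=-\log\mathsf P(R\cap H)$, $D_A\ge-\log\mathsf P(R)$ and $D_Z\ge-\log\mathsf P(H)$. Substituting in (S3) gives
$$
c\log\frac1{\mathsf P(R)}\le\lambda_1\log\frac1{\mathsf P(R\mid H)}+\lambda_2\log\frac1{\mathsf P(H\mid R)}.
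$$
Minimizing over $\lambda$ proves the lemma. ∎

## S2. Proof of Theorem 1 and Corollary 1 in Section 3

*Part (i).* Fix $W$. Suppose that $R_{k+1}=R_k\ne\varnothing$ for some $k$. Then $\mathsf P(H_k\mid a)>\varepsilon$ for every $a\in R_k$, so $\mathsf P(H_k\mid R_k)>\varepsilon$. In particular $H_k$ is nonempty, and its definition gives $\mathsf P(R_k\mid H_k)>\alpha$. Lemma 1 and (2) then imply $\mathsf P(R_k)>\alpha_0$, which contradicts $R_k\subset R$. The finite sets $R_k$ therefore decrease strictly until they are empty, and $F$ is well defined.

The function $F$ depends on $W$ but not on the observed labels. By the first implication in (1), its randomization $p$-value is valid under $H_0$ for any law of the external data.

Now suppose that $A\in R$, and let $k=F(A)\ge1$. The $p$-value equals $\mathsf P(R_k\mid Z)$, so the test rejects exactly when $Z\notin H_k$. Since $A\in R_k\setminus R_{k+1}$, we have $\mathsf P(H_k\mid A)\le\varepsilon$. The second implication in (1) completes the proof.

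*Part (ii).* Let $\varphi(W,Z,A)\in[0,1]$ be the rejection probability of the given test, and let $\bar\varphi(W,A)$ be its average over $Z\sim\mathsf P(\cdot\mid A)$. Draw an independent uniform variable $U$, and set $R'=\{a:\bar\varphi(W,a)>U\}$. Put $R=R'$ if $\mathsf P(R')\le\alpha_0$, and $R=\varnothing$ otherwise. Apply part (i) conditionally on $U$.

Let $P$ satisfy Assumption 2. By (1), $P(A\in R')$ equals the power of $\varphi$ at $P$. Define $P^0$ by keeping the law of $(X,Y)$ and redrawing the labels from $\mathsf P$. Then $P^0$ has the same propensity scores and satisfies both $H_0$ and Assumption 2. Hence
$$
\mathbb E_P\{\mathsf P(R')\}=\mathbb E_{P^0}\varphi\le\varepsilon\alpha_0.
$$
By Markov's inequality, $R\ne R'$ with probability at most $\varepsilon$. Part (i) loses at most a further $\varepsilon$. ∎

*Corollary 1.* Clearly (b) implies (a). Given (a), let $\alpha=\varepsilon$ tend to zero so slowly that the size of the given test is eventually at most $\varepsilon\alpha_0$. This is possible because $c$ and $\kappa$ are bounded away from zero. Then apply part (ii). ∎

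## S3. Proof of Theorem 2 in Section 3.1

Put $p=e_Ze_A$, so that $e_A=p^c$. Choose $\delta>0$ with $(1+2\delta)c<c'$. For large $k$, let $n=k^3$ and $q=(1+\delta)k/n$.

Under $P_k$, let $Y$ be independent of $X$ given the labels, with $Y=0$ for all controls and $\Pr(A=1,Y=1)=q$. Assumption 2 holds. The number $N$ of events is binomial with mean $(1+\delta)k$, so
$$
P_k\{k\le N\le(1+2\delta)k\}\to1.
$$
The pooled test rejects if there are at least $k$ events and all of them occur in treated patients. Its level is at most $\alpha_k=p^k$, and its power tends to one.

Let $P_k'$ be obtained from $P_k$ by redrawing treatment within the trial. It satisfies $H_0$ and has the same propensity scores. The likelihood ratio of $P_k$ to $P_k'$ for one patient is as follows.

- For a treated patient with an event, it is $1/e_A$.
- For a treated patient without an event, it is $(p-q)/(p-e_Aq)$.
- For a concurrent control without an event, it is $e_Z/(e_Z-q)$.
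- For an EC, it is $1$.

Under $P_k$, the logarithms of the last three terms contribute mean
$$
-(1-e_A)q+(1-e_A)q+O(q^2)=O(q^2)
$$
and variance $O(q^2)$ per patient. Since $nq^2\to0$, the full likelihood ratio is $e_A^{-N}\{1+o_P(1)\}$. Any bias-proof test of level $\alpha_k^{c'}$ therefore has power at most
$$
2e_A^{-(1+2\delta)k}\alpha_k^{c'}+o(1)=2p^{k\{c'-(1+2\delta)c\}}+o(1)\to0.\qquad∎
$$

## S4. Proof of the claims in Example 1

Put $p=e_Ze_A$ and $S_k=\sum_i(A_i-p)(Y_{ik}-\bar Y_k)$. Under $\mathsf P$, the summands are independent, centered and bounded by one. Their total variance is at most $V=np(1-p)/4$. Since $\log K=o(V)$, Bernstein's inequality shows that the pooled test
$$
\max_kS_k>\{(2+\delta/2)V\log K\}^{1/2}
$$
has level tending to zero. For the affected endpoint, $S_k=4V\theta\{1+o_P(1)\}+O_P(n^{1/2})$. The first condition gives $4V\theta\ge\{(2+\delta)V\log K\}^{1/2}$, so the power tends to one. Corollary 1 then supplies the bias-proof test.

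For trial-only tests, take the null law with all rates equal to $1/2$. Under alternative $k$, give endpoint $k$ the control rate $1/2-e_A\theta$ and the treated rate $1/2+(1-e_A)\theta$. Let $\Lambda_k$ be the trial likelihood ratio. Under alternative $k$, $\log\Lambda_k$ has variance $O(\log K)$ and mean
$$
\{2+o(1)\}\,ne_Ze_A(1-e_A)\theta^2\le\{1-\delta/2+o(1)\}\log K.
$$
Thus $\Lambda_k/K\to0$ in probability, while each other $\Lambda_j$ has mean one. The mixture likelihood ratio $K^{-1}\sum_j\Lambda_j$ is consequently bounded in probability under the mixture alternative. Every test with size tending to zero then has average power tending to zero. ∎

## S5. Proof of Proposition 1 in Section 3.3

The thresholds $\min(a_k,h)$ are functions of $(W,Z)$. If $H_{0k}$ holds, the treatments in subgroup $k$ follow $\mathsf P(\cdot\mid Z)$ given $(W,Z)$. So $H_{0k}$ is rejected with conditional probability at most $\min(a_k,h)$. These thresholds sum to at most $\alpha$, which proves the first claim.

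Given $W$, the quantity $a_k$ depends on $Z$ only through subgroup $k$. If both $H_{0k}$ and exchangeability hold in that subgroup, its labels follow $\mathsf P$, and so $\mathbb Ea_k\le\alpha_1/K$. By Markov's inequality, the $a_k$ of all such subgroups sum to at most $\alpha/2$ with probability at least $1-2\alpha_1/\alpha$. On that event $h\ge\alpha/(2m)$. Finally, $S_k>t_k$ implies $p_k\le a_k$. ∎

## S6. Proof of Theorem 3 in Section 4.2

We use Theorem 4 of Maurer and Pontil (2009), rescaled and applied to both tails. Take $m\ge2$ independent identically distributed variables in $[-B,B]$, with sample standard deviation $s$. Their mean differs from its expectation by more than
$$
s(2x/m)^{1/2}+14Bx/\{3(m-1)\}
$$
with probability at most $4\exp(-x)$.

*Part (i).* Fix a stage $k$ and condition on its training sample. The evaluation observations are independent of that sample, and $\beta=\mathbb E\omega$ is the same at every look of the stage. Call look $j$

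- *early* if $|\beta|m_j^{1/2}\le1$;
- *intermediate* if $1<|\beta|m_j^{1/2}\le2h_j$;
- *late* if $|\beta|m_j^{1/2}>2h_j$.

By (5), if $\tau$ is excluded at look $j$, then at least one of the following events occurs.

1. $\tau\notin J_j(\psi,x_j)$. This has probability at most $4\exp(-x_j)$.
2. The look is early and $\tau\notin J_j(\chi,x_j)$. The term $m_j^{-1/2}$ absorbs the bias, so this has probability at most $4\exp(-x_j)$.
3. The look is late and $|\bar\omega_j|\le h_jm_j^{-1/2}$. Then $|\bar\omega_j-\beta|>h_jm_j^{-1/2}$. By Hoeffding's inequality, this has probability at most $2\exp(-x_j)$.
4. The look is intermediate and $\tau\notin J_j(\psi,y_j)$. This has probability at most $4\exp(-y_j)$.

Since $\sum_{j\ge3}1/\{j(\log j)^2\}<2$, we have $\sum_j\exp(-x_j)<\alpha/12$. Summed over all looks, event 1 has probability at most $\alpha/3$. Events 2 and 3 together have probability at most $\alpha/3$, because no look is both early and late.

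If $i\le j$ are intermediate looks of the same stage, then $m_i>\beta^{-2}\ge m_j/(4h_j^2)$. So the $r$th intermediate look of the stage has $L_j\ge r$. Event 4 therefore has total probability at most
$$
\sum_{k\ge1}\sum_{r\ge1}\frac{4\alpha}{12k(k+1)r(r+1)}=\frac\alpha3.
$$
This proves (i).

*Orders of magnitude.* As $j\to\infty$,
$$
n_{j+1}/n_j\to1,\qquad m_j/n_j\to1,\qquad x_j\sim\log j\sim\log\log n_j.
$$
The first look $j'$ of the stage satisfies $(\log j)^2-(\log j')^2<1$. Hence $j'/j\to1$ and $\log N_j/\log n_j\to1$.

Every look $i$ counted in $L_j$ satisfies $n_i\ge n_j/(6h_j^2)$, because $m_j\ge2n_j/3$. The derivative of $u/\log u$ is at least $1/(2\log j)$ on $[8,j]$. It follows that $L_j=O(\log j\,\log\log j)$, and therefore $y_j=O(\log\log j)=o(x_j)$.

*Parts (ii) and (iii).* For $f\in\{\psi,\chi\}$, we have $\bar f_j(t)=\bar f_j(\tau)-\bar Z_j(t-\tau)$ and $s_j(t)\le s_j(\tau)+|t-\tau|$. Every $t\in J_j(f,x)$ thus satisfies
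$$
|t-\tau|\Big\{\bar Z_j-\Big(\frac{2x}{m_j}\Big)^{1/2}\Big\}\le|\bar f_j(\tau)|+s_j(\tau)\Big(\frac{2x}{m_j}\Big)^{1/2}+\frac{5Bx}{m_j-1}+m_j^{-1/2}.\tag{S4}
$$
Here $\bar Z_j\to\pi$ in probability. For $f=\psi$, the sample mean is $O_P(n_j^{-1/2})$. Boundedness and consistency of the fits give $s_j(\tau)\to\pi v_{\mathrm{RCT}}^{1/2}$ in probability. Taking $x=x_j$ in (S4) proves (ii). Taking $x=y_j$ shows that $J_j(\psi,y_j)$ lies within $o_P\{(\log\log n_j/n_j)^{1/2}\}$ of $\tau$.

The weights (4) satisfy $e_Z(1-e_A)g_1+(1-e_Z)g_0=e_Z$. Under ME it follows that
$$
\beta=\mathbb E\big[(\mu_{10}-\widehat\mu_{10})\{e_Z(1-e_A)(g_1-\widehat g_1)+(1-e_Z)(g_0-\widehat g_0)\}\big].
$$
By the Cauchy–Schwarz inequality, $\beta=O_P(N_j^{-1/2-\eta})=o_P(n_j^{-1/2})$. Hence $\bar\omega_j$ and $\bar\chi_j(\tau)$ are both $O_P(n_j^{-1/2})$. Since $h_j\to\infty$, the first case of (5) applies with probability tending to one.

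The function $\chi(\tau)$ converges in $L_2$, in probability, to $\pi\phi$ with the weights (4). So its sample standard deviation tends to $\pi v_{\mathrm{ME}}^{1/2}$. Applying (S4) to $J_j(\chi,x_j)$, and using the bound already obtained for $J_j(\psi,y_j)$, proves (iii). ∎

## S7. Proof of Theorem 4 in Section 4.3

*The submodel.* The functions $\phi_1$ and $\phi_2$ are bounded. Also $\phi_1$ is a mean-zero function of $(X,Z)$, and $\mathbb E(\phi_2\mid X,Z,A)=0$. Thus $(1+h\phi_1)(1+h\phi_2)$ is a density for small $|h|$, and it leaves $e_A$ unchanged. It shifts $\mu_{11}$, $\mu_{10}$ and $\mu_{00}$ by
$$
h\sigma_{11}^2/(\pi e_A),\qquad -hg_1\sigma_{10}^2/\pi,\qquad -hg_0\sigma_{00}^2/\pi,
$$
respectively. With the weights (4), the last two shifts are equal, so ME is preserved.

Both choices of weights satisfy
$$
e_Z(1-e_A)g_1^2\sigma_{10}^2+(1-e_Z)g_0^2\sigma_{00}^2=e_Zg_1\sigma_{10}^2.
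$$
The treatment effect is a quadratic polynomial in $h$, with derivative at zero
$$
\mathbb E\phi_1^2+\pi^{-2}\,\mathbb E\{e_Z(\sigma_{11}^2/e_A+g_1\sigma_{10}^2)\}=\mathbb E\phi_1^2+\mathbb E\phi_2^2=v.
$$
The Fisher information for $h$ at zero is also $v$. The submodel can therefore be indexed by its effect $t$, with information $1/v$ at $P$.

Choose $\eta>0$ and $\vartheta$ such that $(1+\eta)(1-\varepsilon)^2<\vartheta<1$. The densities are smooth in $t$ and bounded away from zero. On a small enough interval $I$, for some constant $C$,
$$
\mathrm{KL}(P_t\Vert P_u)\le\frac{(1+\eta)(t-u)^2}{2v},\qquad
\mathrm{Var}_t\Big(\log\frac{dP_t}{dP_u}\Big)\le C(t-u)^2.\tag{S5}
$$

*Change of measure.* In this proof, let $n_j=j!$ and $\rho_j=(1-\varepsilon)(2v\log\log n_j/n_j)^{1/2}$, for large $j$. Then $\log\log n_j\sim\log j$ and $n_{j-1}\rho_j^2\to0$. Fix $\zeta\in(\alpha,1/2)$. Let $G_j$ be the set of $u\in I$ such that $P_t(u\notin C_{n_j})\ge\zeta$ for at least one $t\in\{u-\rho_j,u+\rho_j\}\cap I$.

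Let $T_u$ be the first $n$ with $u\notin C_n$, so that $P_u(T_u<\infty)\le\alpha$. Take $u\in G_j$ and the corresponding $t$. The error terms below are uniform in $u$. By (S5) and Pinsker's inequality, $P_t(T_u\le n_{j-1})\le\alpha+o(1)$. Hence
$$
P_t(n_{j-1}<T_u\le n_j)\ge\zeta-\alpha-o(1).
$$
By (S5) and Chebyshev's inequality, the log likelihood ratio of $P_t$ to $P_u$ on $n_j$ observations is at most $\vartheta\log j$ with $P_t$-probability tending to one. So there is a $j_0$, not depending on $u$, such that for $j\ge j_0$ and $u\in G_j$,
$$
P_u(n_{j-1}<T_u\le n_j)\ge\tfrac12(\zeta-\alpha)j^{-\vartheta}.
$$
For fixed $u$, these events are disjoint in $j$. Summing over $j$ and integrating over $u\in I$ gives
$$
\sum_{j\ge j_0}j^{-\vartheta}\,\mathrm{Leb}(G_j)<\infty.\tag{S6}
$$

*Conclusion.* Suppose the set in the theorem has positive measure. Then so does its intersection $E$ with some compact subinterval of $I$. Let $E_j$ be the set of $t\in E$ with $P_t(|C_{n_j}|<2\rho_j)\ge2\zeta$. Fatou's lemma gives $\liminf_j\mathrm{Leb}(E_j)\ge\mathrm{Leb}(E)$.

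An interval shorter than $2\rho_j$ omits at least one of the points $t\pm\rho_j$. Hence, for large $j$,
$$
E_j\subset(G_j+\rho_j)\cup(G_j-\rho_j).
$$
It follows that $\liminf_j\mathrm{Leb}(G_j)\ge\mathrm{Leb}(E)/2>0$. Since $\vartheta<1$, this contradicts (S6). ∎
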